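\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{Haus}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Hausdorff dimensions of tangent cones along geodesics]{On Hausdorff dimensions of tangent cones along geodesics in limit spaces with lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch and Li proved that same scale tangent cones along the interior of a limit geodesic in a Ricci limit space have a common Colding--Naber dimension $k$. We determine exactly how their Hausdorff dimension can vary. For $k\le2$ it is constant. For $k\ge3$ it can be any bounded function $D\ge k$ whose strict superlevel sets are $F_\sigma$, and nothing else. In particular it can be nowhere continuous, and the cones along one geodesic can be pairwise quasisymmetrically inequivalent. This already happens in limits of manifolds with positive Ricci curvature which are smooth three-manifolds with boundary away from a locally finite family of curves.
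\end{abstract}

\maketitle

\section{Introduction}

In this paper we describe all the ways in which the Hausdorff dimension of tangent cones can change along a geodesic in a Ricci limit space.

A \emph{Ricci limit space} is a pointed Gromov--Hausdorff limit $X$ of complete $n$-manifolds with a common lower Ricci curvature bound. A \emph{limit geodesic} in $X$ is a limit of minimizing geodesics in these manifolds. Tangent cones at different points are \emph{same scale} if they are obtained from one sequence of rescalings. By $\dim X$ we mean the Colding--Naber dimension, that is, the integer $k$ for which almost every point has $\R^k$ as its only tangent cone \cite{CoNa}.

Our main result is the following.

\begin{thm}\label{thm-main}
For an integer $k\ge1$ and a function $D\colon(0,1)\to\R$ the following are equivalent.
\begin{enumerate}[(a)]
\item There are a Ricci limit space $X$, a unit speed limit geodesic $\gamma\colon[0,1]\to X$ and same scale tangent cones $T_t$ at the points $\gamma(t)$ such that
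\[
\dim T_t=k\quad\text{and}\quad \dimH T_t=D(t)\qquad\text{for all }t\in(0,1).
\]
\item Either $k\le2$ and $D\equiv k$, or else $k\ge3$, the function $D$ is bounded, $D\ge k$, and $\{D>a\}$ is an $F_\sigma$ set for every $a\in\R$.
\end{enumerate}
\end{thm}

Asking in (a) that $\dim T_t$ be independent of $t$ is no restriction. Colding and Naber \cite{CoNa} proved that same scale tangent cones depend H\"older continuously on $t$; see \cite{Deng} for RCD spaces. Kapovitch and Li \cite[Corollary 1.2]{KL} showed more: for nearby parameters, the unit balls in these cones contain subsets of almost full measure which are bi-Lipschitz equivalent with constant close to $1$. They deduced that $\dim T_t$ is constant \cite[Theorem 1.5]{KL}.

They also asked whether $\dim X=\dimH X$ for every Ricci limit space \cite[Question 1.11]{KL}. A positive answer would have made $\dimH T_t$ constant as well. Pan and Wei \cite{PW} answered the question in the negative, with examples that were later identified with Grushin half-planes \cite{DHPW}. This left undecided whether $\dimH T_t$ is constant for some other reason. It is so for noncollapsed limits, by \cite{CC1}. It is also so when $\dim X=2$, where Bru\`e and Deng \cite{BD} showed that the cones along a geodesic are all planes or all half-planes.

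Theorem~\ref{thm-main} says that from dimension three on there is no such reason. The $F_\sigma$ condition holds for \emph{every} continuous family of proper metric spaces. So, apart from the bounds $k\le D\le n$, a lower Ricci curvature bound does not restrict $D$ at all.

The spaces which realize a given $D$ are quite regular.

\begin{thm}\label{thm-constr}
Let $k\ge3$ and let $D$ be as in Theorem~\ref{thm-main}(b). There are $n=n(k,\sup D)$, a limit $X$ of complete metrics on $\R^n$ with $\Ric\ge0$ (with $\Ric>0$ if $k=3$), and a unit speed limit geodesic $\gamma\colon[0,1]\to X$ with the following properties.
\begin{enumerate}[(i)]
\item $X$ is homeomorphic to a closed half-space in $\R^k$. Off a closed set of Hausdorff dimension at most $k-2$ it is a smooth Riemannian manifold with boundary. In particular $\dim X=\dimH X=k$.
\item For each $t\in(0,1)$ the tangent cone $T_t$ at $\gamma(t)$ is unique. It is homeomorphic to a closed half-space, $\dim T_t=k$, and $\dimH T_t=D(t)$.
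\item Every quasisymmetric image of a neighborhood of the vertex of $T_t$ has Hausdorff dimension at least $D(t)$.
\end{enumerate}
\end{thm}

Take $D=3$ on the irrationals and $D=L$ on the rationals, or take $D(t)=3+t$. We obtain

\begin{cor}\label{cor-main}
There are limits $X$ of manifolds with $\Ric>0$ satisfying $\dim X=\dimH X=3$, and limit geodesics in them along which tangent cones are unique, with either of the following properties.
\begin{enumerate}[(i)]
\item $\dimH T_t=3$ for irrational $t$ and $\dimH T_t=L$ for rational $t$. Here $L>3$ is any given number.
\item If $t'<t$, then no neighborhood of the vertex of $T_t$ embeds quasisymmetrically into $T_{t'}$.
\end{enumerate}
\end{cor}

\begin{rmk}
By (ii), the subsets of almost full measure in \cite[Corollary 1.2]{KL} cannot be replaced by balls around the vertices. This remains so if one allows any bi-Lipschitz constant, or only asks for a quasisymmetric map. By (i), the inequality $\dim T_xX\le\dim X$ of Honda \cite{Honda} fails for Hausdorff dimension by an arbitrarily large amount.
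\end{rmk}

Ren \cite{Ren} has recently shown that all regular points of a Ricci limit space have the same dimension. The phenomenon above is of a different nature: it takes place in the singular sets of the cones. The cones in Theorem~\ref{thm-constr} are all homeomorphic, and our result says nothing about the following question.

\begin{quest}
Which functions occur as the covering dimension of same scale tangent cones along a limit geodesic?
\end{quest}

\subsection{Idea of the proof of Theorem~\ref{thm-constr}}
As in the examples of Nabonnand \cite{Nab}, Wei \cite{Wei} and Pan--Wei \cite{PW}, we collapse a sphere $S^p$ whose radius grows like $\sqrt r$ in a radial variable $r$. If $p$ is large, this gives a large amount of positive Ricci curvature to every direction that contracts as $r$ increases. The limit is a half-space with coordinates $(t,x,r)$ and $\gamma$ is the $t$-axis. The cross-sections of the tangent cones are half-planes of Grushin type, in which a parameter $s\ge0$ measures the logarithmic depth towards the boundary. Their Hausdorff dimension is determined by the behavior of an exponent $\beta(t,s)$ as $s\to\infty$. Exponents that change with the scale are a familiar device, cf.\ \cite[Section 8]{CC1}.

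Letting $\beta$ depend on $t$ creates negative Ricci curvature in the $t$-direction. As in the examples of \cite{CoNa}, this has to be paid for by shortening the curves parallel to $\gamma$. But $\gamma$ stays minimizing only if they are shortened at most quadratically in the distance to $\gamma$. The main point is that a shortening with this property can produce Ricci curvature of size $e^{s/2}$ at depth $s$, which is unbounded. Thus any dependence of $\beta$ on $t$ is affordable once it is placed deep enough. Hausdorff dimension only sees the limit $s\to\infty$, so it can be prescribed at will.

\section{Preliminaries}
In this section we collect the facts used later and prove the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm-main}.

\subsection{Dimension of Ricci limit spaces}\label{sec-dim}
Let $\Rg_k(X)$ be the set of points at which every tangent cone is $\R^k$. Tangent cones of Ricci limit spaces are again Ricci limit spaces. We use the following known results.
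\begin{enumerate}[(1)]
\item $\dim X$ is the largest $k$ with $\Rg_k(X)\ne\varnothing$. Moreover $\dim X\le\dimH X$, and $\dim T_xX\le\dim X$ for every tangent cone. See \cite{Honda} and \cite[Section 1]{KL}.
\item If $(T_t,o_t)$, $t\in(0,1)$, are same scale tangent cones along a limit geodesic, then for each $R$ the closed ball $\bar B_R(o_t)$ depends continuously on $t$ in the Gromov--Hausdorff topology \cite[Theorems 1.1 and 1.2]{CoNa}.
\item A tangent cone at an interior point of a geodesic splits as $\R\times Y$ \cite{CC}, where $Y$ is a point or an $\mathrm{RCD}(0,n)$ space \cite{Gigli}. An $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\Rg_1\neq\varnothing$ is isometric to a line, a ray, an interval or a circle \cite{KiLa}.
\end{enumerate}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm-main}]
We have $D\ge k$ by (1), and $D\le n$ by Bishop--Gromov volume comparison. If $k\le 2$, then $\Rg_k(T_t)\ne\varnothing$ and (3) show that $T_t$ is a line, or the product of a line with a one-dimensional manifold. Hence $D\equiv k$.

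The rest is the standard argument that Hausdorff dimension is a function of Baire class two, cf.\ \cite{MM}. For $a>0$ the Hausdorff content $\mathcal H^a_\infty$ of a compact space can be computed with finite covers. A finite cover can be carried over to any space at Gromov--Hausdorff distance less than $\eps$, with diameters increased by at most $2\eps$. So by (2) the function $t\mapsto\mathcal H^a_\infty(\bar B_R(o_t))$ is upper semicontinuous. For $a\ge0$ the set
\[
\{D\le a\}=\bigcap_{R,i,j\in\mathbb N}\bigl\{t:\ \mathcal H^{a+1/i}_\infty(\bar B_R(o_t))<1/j\bigr\}
\]
is therefore a $G_\delta$. For $a<0$ it is empty.
\end{proof}

\subsection{Lower limits of smooth functions}
The next lemma is a form of a classical fact about lower limits of continuous functions. We include a proof.

\begin{lem}\label{lem-liminf}
Let $f\colon(0,1)\to[2,L-1]$ be such that $\{f>a\}$ is $F_\sigma$ for all $a$. Then there are smooth functions $f_j\colon\R\to[2,L]$, each constant outside a compact set, with $\liminf_{j\to\infty}f_j=f$ on $(0,1)$.
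\end{lem}

\begin{proof}
Choose rationals $c_i\in[2,L)$ and compact sets $A_i\subset(0,1)$ such that $\{f>c\}=\bigcup_{c_i=c}A_i$ for every rational $c\in[2,L)$. Put
\[
\omega_m(t)=\max\bigl(\{2\}\cup\{c_i:\ i\le m,\ t\in A_i\}\bigr).
\]
The functions $\omega_m$ increase to $f$. Each takes finitely many values, and for each value $c$ the set $U=\{\omega_m\le c\}$ is open. Choose countably many smooth functions $\theta\colon\R\to[0,1]$ with compact supports in $U$, so that these supports are locally finite in $U$ and the sets $\{\theta=1\}$ cover $U$. Call the functions $L-(L-c)\theta$, for all values $c$ of $\omega_m$, the functions of stage $m$.

At a given $t\in(0,1)$ all functions of stage $m$ are at least $\omega_m(t)$, one of them equals $\omega_m(t)$, and all but finitely many equal $L$. List the functions of all stages in one sequence $(f_j)$. Infinitely many terms are at most $f(t)$. For each $m$, all but finitely many terms are at least $\omega_m(t)$. Hence $\liminf f_j(t)=f(t)$.
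\end{proof}

\subsection{Monotone half-spaces}
Let $h_r$, $r>0$, be a continuous family of complete Riemannian metrics on $\R^m$. We call it \emph{monotone} if $h_r\le h_{r'}$ whenever $r\ge r'$. In this case we denote by $\mathbf H(h)$ the metric completion of $(\R^m\times(0,\infty),\,dr^2+h_r)$, and we write $(y,0)$ for $\lim_{r\to0}(y,r)$.

\begin{lem}\label{lem-half}
Let $h$ and $h^i$ be monotone families.
\begin{enumerate}[(i)]
\item $\mathbf H(h)$ is proper and equals $\R^m\times[0,\infty)$ with its usual topology.
\item If $h^i\to h$ locally uniformly on $\R^m\times(0,\infty)$, then $\mathbf H(h^i)\to\mathbf H(h)$ in the pointed Gromov--Hausdorff sense, and every point $(y,r)$ with $r\ge0$ converges to itself.
\end{enumerate}
\end{lem}

\begin{proof}
A curve in $\{r\le R\}$ is at least as long as its projection to $(\R^m,h_R)$. So bounded sets have bounded coordinates, and Cauchy sequences have convergent coordinates. Conversely, for every $\eta>0$,
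\[
d\bigl((y,r),(y',r')\bigr)\le|r-\eta|+|r'-\eta|+d_{h_\eta}(y,y').
\]
This proves (i).

For each of the metrics, the map $(y,r)\mapsto(y,\max\{r,\eta\})$ does not increase lengths and moves points by at most $\eta$. So $\{r\ge\eta\}$ is $\eta$-dense, and distances between its points can be computed inside it. On this set the metrics converge locally uniformly to a complete metric. Hence balls of a fixed radius in it eventually lie in a fixed compact set, and the distance functions converge there uniformly. Letting $\eta\to0$ gives (ii).
\end{proof}

\subsection{Quasisymmetric images of products}
Recall that an embedding $F$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\le\lambda\, d(x,z)$ implies $d(Fx,Fy)\le\eta(\lambda)\,d(Fx,Fz)$. For bounded sets $A\subset B$ with $\diam A>0$ one then has \cite[Proposition 10.8]{Hei}
\begin{equation}\label{eq-qs}
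\diam F(B)\le2\eta\Bigl(\frac{\diam B}{\diam A}\Bigr)\diam F(A).
\end{equation}
The following lemma is essentially due to Bishop and Tyson \cite{BT}.

\begin{lem}\label{lem-BT}
Let $Y$ be a compact metric space and let $a>0$. Suppose that $Y$ carries a probability measure with $\mu(A)\le C(\diam A)^a$ for all Borel sets $A$. Then every quasisymmetric image of $Q=[0,1]\times Y$ has Hausdorff dimension at least $1+a$.
\end{lem}

\begin{proof}
Let $F$ be the embedding and let $c=\min_y d(F(0,y),F(1,y))>0$. Consider a finite cover of $F(Q)$ by nonempty relatively open sets $E_i$, so small that the sets $A_i=F^{-1}(E_i)$ have diameters $r_i\in(0,1]$. Let $J_i\subset[0,1]$ be the open $r_i$-neighborhood of the first projection of $A_i$. It is an interval of length between $r_i$ and $3r_i$. Let $Y_i$ be the second projection of $A_i$. By \eqref{eq-qs},
\[
d_i:=\diam F(J_i\times Y_i)\le C'\diam E_i .
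\]
Put $\rho=\max_i\,(d_i/r_i)\chi_{J_i\times Y_i}$. For each $y$, the intervals $J_i$ with $y\in Y_i$ cover $[0,1]$, and a minimal subcover has multiplicity at most two. Summing over this subcover gives $c\le\sum d_i\le2\int_0^1\rho(\tau,y)\,d\tau$. By H\"older's inequality,
\[
(c/2)^{1+a}\le\int_Q\rho^{1+a}\,d\tau\,d\mu\le\sum_i(d_i/r_i)^{1+a}\cdot3r_i\cdot Cr_i^a\le C''\sum_i(\diam E_i)^{1+a}.
\]
Thus $\mathcal H^{1+a}(F(Q))>0$.
\end{proof}

\section{The approximating manifolds}\label{sec-manifolds}

Fix $k\ge3$ and $D$ as in Theorem~\ref{thm-main}(b), and put
\[
f=D-k+2,\qquad L=1+\sup f .
\]
Let $f_1,f_2,\dots$ be given by Lemma~\ref{lem-liminf} and let $f_0\equiv2$. In this section $C$ denotes constants which depend only on $L$. In particular they do not depend on the parameters $p$ and $\eps$ introduced below.

\subsection{The exponent}
Let $N_j=\max_{i\le j}\|f_i\|_{C^2(\R)}$. Choose numbers $1\le s_1<s_2<\dots$ such that
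\begin{equation}\label{eq-sj}
s_{j+1}\ge j(s_j+1),\qquad sN_j\le e^{s/4}\quad\text{for all }s\ge s_j .
\end{equation}
Fix a smooth function $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\beta(t,s)=2$ for $s\le s_1$, and
\[
\beta(t,s)=f_{j-1}(t)+\chi(s-s_j)\bigl(f_j(t)-f_{j-1}(t)\bigr)\qquad\text{for }s_j\le s\le s_{j+1}.
\]
Finally let
\[
\Psi(t,s)=\int_0^s\bigl(\beta(t,\sigma)-2\bigr)\,d\sigma .
\]

\begin{lem}\label{lem-Psi}
The function $\Psi$ is smooth and nonnegative, vanishes for $s\le1$, and satisfies
\begin{gather}
0\le\Psi_s\le L,\qquad|\Psi_{ss}|\le C,\qquad \Psi_t^2+\Psi_{ts}^2+|\Psi_{tt}|\le3e^{s/2},\label{eq-Psi1}\\
\liminf_{s\to\infty}\frac{2s+\Psi(t,s)}{s}=f(t)\qquad\text{for }t\in(0,1).\label{eq-Psi2}
\end{gather}
\end{lem}

\begin{proof}
We have $2\le\beta\le L$ and $|\beta_s|\le C$. For $s\in[s_j,s_{j+1}]$ each of $|\Psi_t|$, $|\Psi_{ts}|$, $|\Psi_{tt}|$ is at most $sN_j\le e^{s/4}$. This gives \eqref{eq-Psi1}.

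The quotient in \eqref{eq-Psi2} is the average of $\beta(t,\cdot)$ over $[0,s]$. Let $j\ge2$ and $s\in[s_j,s_{j+1}]$. Then $\beta\ge\min\{f_{j-1},f_j\}$ on $[s_{j-1}+1,s]$, so by \eqref{eq-sj} the average is at least $(1-\frac1{j-1})\min\{f_{j-1},f_j\}$. For $s=s_{j+1}$ it is at most $f_j+L/j$. Since $\liminf f_j=f$, this proves \eqref{eq-Psi2}.
\end{proof}

\subsection{The metrics}
Let $\delta=1/200$. For $x\in\R$ and $z>0$ define
\begin{equation}\label{eq-uv}
u=\sqrt{(1+z)^2+\sin^2x}-1,\qquad v=\sqrt{u^2+\sin^2x},\qquad s=\log\frac vu .
\end{equation}
Thus $z\le u\le v$ and $s\ge0$. Define $\phi(t,x,z)$ and $\nu(x,z)$ by
\begin{equation}\label{eq-phinu}
e^{2\phi}=\frac{e^{\Psi(t,s)}}{u},\qquad e^{2\nu}=\frac1{1+w},\qquad\text{where }w=\delta\sqrt{uv}.
\end{equation}
We also write $q=w/(1+w)\in(0,1)$.

\begin{lem}\label{lem-est}
Let $\partial^j$ stand for any derivative of order $j\in\{1,2\}$ in the variables $(x,z)$. Then
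\begin{gather}
|\partial^j\phi|\le\frac C{u^j},\qquad|\partial^j\nu|\le\frac{Cq}{u^j},\qquad e^{-2\phi}\le u,\label{eq-e1}\\
\phi_z\le-\frac1{3u},\qquad\nu_z\le-\frac q{6u},\label{eq-e2}\\
e^{-2\nu}\bigl(\phi_t^2+|\phi_{tt}|+u^2\phi_{tz}^2\bigr)\le\frac{Cq}u .\label{eq-e3}
\end{gather}
\end{lem}

\begin{proof}
We have $|\partial u|\le1$ and $u_z=(1+z)/(1+u)\ge1/\sqrt2$. The second derivatives of $(1+u)^2$ are bounded, so $(1+u)|\partial^2u|\le C$. It follows that $|\partial v|\le2$ and that the second derivatives of $v^2$ are bounded, so $v|\partial^2v|\le C$. Therefore
\begin{equation}\label{eq-logs}
|\partial^j\log u|+|\partial^j\log v|\le Cu^{-j}.
\end{equation}
The same bound holds for $s$ and for $\log w$. Together with \eqref{eq-Psi1} this gives the estimates for $\phi$ in \eqref{eq-e1}. As a function of $\log w$, $\nu$ has first derivative $-q/2$ and second derivative $-q(1-q)/2$. This gives the estimate for $\nu$.

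Since $v_z=uu_z/v>0$ and $u\le v$, we have $s_z\le0$. Hence
\[
\phi_z\le-\frac{u_z}{2u},\qquad \nu_z=-\frac q4\Bigl(\frac{u_z}u+\frac{v_z}v\Bigr)\le-\frac{qu_z}{4u},
\]
and \eqref{eq-e2} follows.

The left side of \eqref{eq-e3} vanishes unless $s\ge1$. If $s\ge1$, then $1\ge\sin^2x\ge(1-e^{-2})v^2$, so $w\le\delta v\le1$. Thus $e^{-2\nu}\le2$ and $w\le2q$. By \eqref{eq-Psi1} and \eqref{eq-logs} the left side is at most
\[
Ce^{s/2}=C\,\frac{\sqrt{uv}}u=\frac{Cw}{\delta u}\le\frac{2C}{\delta}\cdot\frac qu .\qedhere
\]
\end{proof}

Let $p\ge2$ be an integer and let $0<\eps\le1$. Use polar coordinates $(r,\theta)$ on $\R^{p+1}$ and substitute
\[
z=r^2+\eps^2
\]
in all the functions above. On $M=\R^2\times\R^{p+1}$ consider the metric
\begin{equation}\label{eq-metric}
g_\eps=e^{2\nu}dt^2+e^{2\phi}dx^2+dr^2+b(r)^2g_{S^p},\qquad b(r)=\frac{\sqrt\eps\; r}{(r^2+\eps^2)^{1/4}} .
\end{equation}
The functions $\phi$ and $\nu$ are smooth functions of $(t,x,r^2)$, and $b$ is odd with $b'(0)=1$. So $g_\eps$ is smooth. It is complete because $\phi$ and $\nu$ are bounded below on each set $\{r\le R\}$.

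\subsection{Ricci curvature}

\begin{prop}\label{prop-ric}
There is $p=p(L)$ such that $\Ric_{g_\eps}>0$ for all $\eps\in(0,1]$.
\end{prop}

\begin{proof}
Direct differentiation gives, for $r>0$,
\begin{equation}\label{eq-b}
0<b'\le1,\qquad\frac{b'}b=\frac1r\Bigl(1-\frac{r^2}{2z}\Bigr)\ge\frac1{2r},\qquad-\frac{b''}b=\frac1z\Bigl(\frac32-\frac{5r^2}{4z}\Bigr)\ge\frac1{4u}.
\end{equation}
Let $e_x=e^{-\phi}\partial_x$ and $e_t=e^{-\nu}\partial_t$, and let $e_\theta$ be a unit vector tangent to $S^p$. Since $\nu_t=0$, the Gauss curvature of $e^{2\nu}dt^2+e^{2\phi}dx^2$ for fixed $r$ is
\[
K=-e^{-2\phi}(\nu_{xx}+\nu_x^2-\nu_x\phi_x)-e^{-2\nu}(\phi_{tt}+\phi_t^2).
\]
The Gauss, Codazzi and Riccati equations for the level sets of $r$ give
\begin{align*}
\Ric(e_\theta,e_\theta)&=(p-1)\frac{1-b'^2}{b^2}-\frac{b''}b-\frac{b'}b(\phi_r+\nu_r),\\
\Ric(\partial_r,\partial_r)&=-p\frac{b''}b-\phi_{rr}-\phi_r^2-\nu_{rr}-\nu_r^2,\\
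\Ric(e_x,e_x)&=-p\frac{b'}b\phi_r+K-\phi_{rr}-\phi_r(\phi_r+\nu_r),\\
\Ric(e_t,e_t)&=-p\frac{b'}b\nu_r+K-\nu_{rr}-\nu_r(\phi_r+\nu_r),\\
\Ric(\partial_r,e_x)&=-e^{-\phi}\bigl(\nu_{rx}+\nu_x(\nu_r-\phi_r)\bigr),\\
\Ric(\partial_r,e_t)&=-e^{-\nu}\bigl(\phi_{rt}+\phi_t(\phi_r-\nu_r)\bigr).
\end{align*}
All other mixed terms vanish.

We have $\partial_r=2r\partial_z$, $\partial_r^2=2\partial_z+4r^2\partial_z^2$ and $r^2\le u$. So \eqref{eq-e1} and \eqref{eq-e3} give
\[
|\phi_r|\le\frac C{\sqrt u},\quad|\phi_{rr}|\le\frac Cu,\quad|\nu_r|\le\frac{Cq}{\sqrt u},\quad|\nu_{rr}|\le\frac{Cq}u,\quad|K|\le\frac{Cq}u,
\]
and
\[
|\Ric(\partial_r,e_x)|\le\frac Cu,\qquad|\Ric(\partial_r,e_t)|\le\frac{C\sqrt q}u .
\]
By \eqref{eq-b} and \eqref{eq-e2},
\[
-\frac{b'}b\phi_r\ge-\phi_z\ge\frac1{3u},\qquad-\frac{b'}b\nu_r\ge-\nu_z\ge\frac q{6u}.
\]
Hence $\Ric(e_\theta,e_\theta)\ge\frac1{4u}$. In the basis $\partial_r,\ e_x,\ q^{-1/2}e_t$, the matrix of $u\Ric$ has diagonal entries at least $p/6-C$ and off-diagonal entries at most $C$ in absolute value. For $p$ large this matrix is at least the identity. Thus $\Ric\ge\frac q{4u}g_\eps$ on $\{r>0\}$, and by continuity everywhere.
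\end{proof}

We fix this $p$ from now on.

\subsection{The axis is minimizing}

\begin{lem}\label{lem-geod}
The curve $\gamma_\eps\colon[0,1]\to M$, $\gamma_\eps(t)=(t,0,0)$, is a minimizing geodesic of $g_\eps$. It has constant speed $1/\kappa$, where $\kappa=\sqrt{1+\delta\eps^2}$.
\end{lem}

\begin{proof}
Along $\gamma_\eps$ we have $u=v=\eps^2$, which gives the speed. The function $y=v-\eps^2$ is smooth, nonnegative, independent of $t$, and zero on $\gamma_\eps$. We claim that
\begin{equation}\label{eq-y}
|\nabla y|^2\le12y,\qquad|\nabla t|^2\le\kappa^2(1+\delta y).
\end{equation}
The second inequality holds because $|\nabla t|^2=1+w\le1+\delta v$. For the first, $|v_z|\le1$ and $r^2\le y$ give $y_r^2\le4y$. Also $u_x=\sin x\cos x/(1+u)$, so $|v_x|\le2|\sin x|/v$. Hence
\[
(e_xy)^2\le\frac{4u\sin^2x}{v^2}=\frac{4u(v+u)(v-u)}{v^2}\le8(v-u)\le8y .
\]

Let $c$ be a curve of length at most $1$ from $\gamma_\eps(0)$ to $\gamma_\eps(1)$. By \eqref{eq-y} the function $\sqrt y$ is $\sqrt3$-Lipschitz, so $y\le3$ along $c$. Then $|\nabla t|\le2$ along $c$, and so $|t|\le2$ there. Put $F=t(1-2\delta y)$. Since $\nabla t\perp\nabla y$, along $c$ we have
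\[
|\nabla F|^2\le\kappa^2(1-2\delta y)^2(1+\delta y)+48\delta^2t^2y\le\kappa^2(1-\delta y)+192\delta^2y\le\kappa^2 .
\]
As $F$ increases by $1$ along $c$, the length of $c$ is at least $1/\kappa$.
\end{proof}

\section{The limit space and its tangent cones}\label{sec-limit}

In this section we let $\eps\to0$, compute the tangent cones along the axis, and finish the proofs of Theorems~\ref{thm-constr} and~\ref{thm-main}.

\subsection{The limit space}
For $\eps\in[0,1]$ and $r>0$ let
\[
h^\eps_r=e^{2\nu}dt^2+e^{2\phi}dx^2,\qquad\text{evaluated at }z=r^2+\eps^2 .
\]
These are complete metrics on $\R^2$, and each family $h^\eps$ is monotone by \eqref{eq-e2}. Put $X_3=\mathbf H(h^0)$.

For $\eps>0$ the quotient of $(M,g_\eps)$ by $O(p+1)$ is $\mathbf H(h^\eps)$. The orbits have diameter at most $\pi b\le\pi\sqrt\eps\,(r^2+1)^{1/4}$. Also $h^\eps\to h^0$ locally uniformly on $\{r>0\}$. By Lemma~\ref{lem-half},
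\[
(M,g_\eps,\gamma_\eps(0))\longrightarrow(X_3,(0,0,0))\qquad\text{as }\eps\to0 .
\]
By Lemma~\ref{lem-geod}, $\gamma(t)=(t,0,0)$, $t\in[0,1]$, is a unit speed limit geodesic.

If $\sin x\ne0$, then $u>0$ even for $z=0$. So the metric $dr^2+h^0_r$ is smooth up to the boundary away from the closed set
\[
\Gamma=\{(t,x,0):\ x\in\pi\mathbb Z\}.
\]
Each curve $t\mapsto(t,\pi m,0)$ is $1$-Lipschitz, because $\nu\le0$. Hence $\dimH\Gamma\le1$.

We set
\[
X=\R^{k-3}\times X_3 .
\]
This is the limit of the manifolds $\R^{k-3}\times(M,g_\eps)$, which are diffeomorphic to $\R^{p+k}$ and have $\Ric\ge0$. We regard $\gamma$ as a geodesic in $\{0\}\times X_3$. The space $X$ is a smooth Riemannian manifold with boundary off $\R^{k-3}\times\Gamma$, so $\dimH X=k$ and $\Rg_k(X)\neq\varnothing$. By Section~\ref{sec-dim}(1), $\dim X=k$. Together with Lemma~\ref{lem-half}(i) this proves Theorem~\ref{thm-constr}(i).

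\subsection{The tangent cones}
For $t\in(0,1)$ let $Z_t$ be the completion of $\R\times(0,\infty)$ with the metric
\begin{equation}\label{eq-Z}
dr^2+E_t(x,r)^2dx^2,\qquad E_t(x,r)=\frac1r\exp\Bigl(\frac12\Psi\Bigl(t,\log\frac{\sqrt{r^4+x^2}}{r^2}\Bigr)\Bigr).
\end{equation}
The coefficient $E_t$ is decreasing in $r$ and at least $1/r$. By Lemma~\ref{lem-half}, $Z_t$ is the closed half-plane. The reflection $x\mapsto-x$ is an isometry of $Z_t$, and the map
\begin{equation}\label{eq-dil}
(x,r)\mapsto(\lambda^2x,\lambda r)
\end{equation}
multiplies distances in $Z_t$ by $\lambda$.

\begin{lem}\label{lem-cone}
For each $t_0\in(0,1)$, the only tangent cone of $X$ at $\gamma(t_0)$ is $T_{t_0}=\R^{k-2}\times Z_{t_0}$, with vertex at the origin.
\end{lem}

\begin{proof}
It suffices to consider $X_3$. Divide distances by $\lambda$ and change coordinates by
\[
(t,x,r)=(t_0+\lambda\tau,\ \lambda^2\bar x,\ \lambda\bar r).
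\]
The rescaled space is $\mathbf H(\bar h^\lambda)$ for the monotone family
\[
\bar h^\lambda_{\bar r}=e^{2\nu}d\tau^2+\frac{\lambda^2}u\,e^{\Psi(t_0+\lambda\tau,\,s)}\,d\bar x^2 .
\]
By \eqref{eq-uv}, as $\lambda\to0$ we have
\[
\lambda^{-2}u\to\bar r^2,\qquad\lambda^{-2}v\to\sqrt{\bar r^4+\bar x^2},\qquad\nu\to0,
\]
locally uniformly on $\{\bar r>0\}$. So $\bar h^\lambda\to d\tau^2+E_{t_0}(\bar x,\bar r)^2d\bar x^2$ locally uniformly. Now apply Lemma~\ref{lem-half}(ii).
\end{proof}

The open subset $\{r>0\}$ of $T_t$ is a smooth $k$-manifold. Hence $k\le\dim T_t\le\dim X=k$ by Section~\ref{sec-dim}(1).

\subsection{Hausdorff dimension}
Fix $t\in(0,1)$ and let $I=[1,2]\times\{0\}\subset Z_t$. We identify $I$ with $[1,2]$. For $0<\rho\le1$ put
\[
\ell(\rho)=\rho^2\exp\bigl(-\tfrac12\Psi(t,2\log(1/\rho))\bigr).
\]
By \eqref{eq-Psi2},
\begin{equation}\label{eq-ell}
\liminf_{\rho\to0}\frac{\log\ell(\rho)}{\log\rho}=f(t).
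\end{equation}

\begin{lem}\label{lem-dist}
There is $C=C(L)$ such that for $x,x'\in I$ and $0<\rho\le1$:
\begin{enumerate}[(i)]
\item if $|x-x'|\le\ell(\rho)$, then $d(x,x')\le C\rho$;
\item if $d(x,x')<\rho$, then $|x-x'|\le C\ell(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in[1,2]$ and $r=\rho\le1$, the second argument of $\Psi$ in \eqref{eq-Z} differs from $2\log(1/\rho)$ by at most $\log\sqrt5$. Since $|\Psi_s|\le L$,
\[
C^{-1}\frac\rho{\ell(\rho)}\le E_t(x,\rho)\le C\frac\rho{\ell(\rho)} .
\]
For (i), go up to height $\rho$, move horizontally, and come back down. For (ii), a curve of length less than $\rho$ from $x$ to $x'$ stays in $\{r<\rho\}$, and its first coordinate covers the interval between $x$ and $x'$. Since $E_t$ decreases in $r$, the length of the curve is at least $C^{-1}\rho\,|x-x'|/\ell(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-constr}]
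Part (i) was proved above, as were the uniqueness and the topology of $T_t$ and the equality $\dim T_t=k$. The curvature bounds follow from Proposition~\ref{prop-ric}. It remains to compute $\dimH T_t$ and to prove (iii). Consider
\[
Q=[0,1]^{k-2}\times I\subset T_t .
\]

Let $a>f(t)$. By \eqref{eq-ell} there is a sequence $\rho_j\to0$ with $\ell(\rho_j)\ge\rho_j^{\,a}$. By Lemma~\ref{lem-dist}(i), $Q$ can be covered by $O(\rho_j^{-(k-2+a)})$ sets of diameter $O(\rho_j)$. Hence
\[
\dimH Q\le k-2+f(t)=D(t).
\]
The cone $T_t$ is the union of the smooth $k$-manifold $\{r>0\}$, the flat $\R^{k-2}\times\{(0,0)\}$, and countably many copies of $Q$. These copies are obtained by translations of $\R^{k-2}$, the reflection in $x$, and the dilations \eqref{eq-dil} combined with dilations of $\R^{k-2}$. Since $D(t)\ge k$, we get $\dimH T_t\le D(t)$.

Now let $0<a<f(t)$. By \eqref{eq-ell} we have $\ell(\rho)\le\rho^a$ for all small $\rho$. By Lemma~\ref{lem-dist}(ii), the Lebesgue measure of a set $A\subset I$ is at most a constant times $(\diam A)^a$, where the diameter is taken in $Z_t$. So Lebesgue measure on $Y=[0,1]^{k-3}\times I$ satisfies the hypothesis of Lemma~\ref{lem-BT} with exponent $k-3+a$. Since $Q=[0,1]\times Y$, letting $a\to f(t)$ shows that every quasisymmetric image of $Q$ has Hausdorff dimension at least $D(t)$.

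Every neighborhood of the vertex contains a dilated copy of $Q$, which proves (iii). Taking the identity map gives $\dimH T_t\ge D(t)$, which completes (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implication (a)$\Rightarrow$(b) was proved in Section~\ref{sec-dim}. For the converse take $X=\R^k$ if $k\le2$. If $k\ge3$ use Theorem~\ref{thm-constr}; the cones there are unique, and hence same scale.
\end{proof}

\end{document}
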